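# The Brunet–Derrida correction outside the boundary case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the speed $v_N$ of a branching random walk in which only the $N$ rightmost particles are kept at each step. Under the usual Cramér-type condition, $v_N$ falls short of the speed $v$ without selection by a term of order $(\log N)^{-2}$. We treat the light-tailed, unbounded displacement laws for which this condition fails. For all of them, $(v-v_N)\log N\to\infty$, and to first order selection acts by deleting the large jumps. For the standard convolution equivalent laws we compute $v_N$ up to $o(1/\log N)$. We also obtain the near-critical survival probability of the killed walk, and the critical constant for an infinite ray to stay above a curve.

## 1. Introduction

Let $\xi$ be a real random variable with $E\xi^2<\infty$, and suppose that $\psi(\lambda)=\log(2Ee^{\lambda\xi})$ is finite for some $\lambda>0$. Start $N$ particles at the origin. At each step, every particle is replaced by two children, displaced from it by independent copies of $\xi$, and only the $N$ rightmost of the $2N$ children are kept. This is the $N$-branching random walk. It has a deterministic speed $v_N$. Without selection, the rightmost particle has speed $v=\inf_{\lambda>0}\psi(\lambda)/\lambda$.

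Brunet and Derrida [7] predicted that $v_N$ approaches $v$ very slowly. Bérard and Gouéré [4] proved this for displacements with two-sided exponential moments. They assumed that
$$\theta\psi'(\theta)=\psi(\theta)\tag{1.1}$$
has a root in the interior of the domain of $\psi$, and showed that
$$v-v_N\sim\frac{\pi^2\theta\psi''(\theta)}{2(\log N)^2}.\tag{1.2}$$
Related results were obtained for the noisy KPP equation by Mueller, Mytnik and Quastel [14], and for branching Brownian motion by Maillard [12]. Mallein [13] extended (1.2), with other powers of $\log N$, to models whose tilted walk converges without centering to a stable process. Bérard and Maillard [6] treated polynomial tails, for which $v=\infty$.

Equation (1.1) can fail to have a root in two ways. The first is that $\xi$ is bounded above with an atom of mass at least $1/2$ at its maximum; the Bernoulli example is discussed in [4]. The second, and the only one possible when $\xi$ is unbounded above, is
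$$\theta:=\sup\{\lambda:\psi(\lambda)<\infty\}<\infty,\qquad \psi(\theta)<\infty,\qquad \theta\psi'(\theta-)<\psi(\theta).\tag{1.3}$$
Without selection, this case was studied by Barral, Hu and Madaule [3], Aïdékon, Hu and Shi [1], and Chen and Hou [8]. We know of no earlier estimate of $v-v_N$ under (1.3).

Replacing $\xi$ by $\theta(\xi-v)$ multiplies $v-v_N$ by $\theta$. We may therefore write (1.3) as
$$\psi(1)=0,\qquad a:=-\psi'(1-)>0,\qquad \psi(\lambda)=\infty\ \text{ for }\lambda>1,\tag{1.4}$$
so that $v=0$. We assume (1.4) throughout. Put
$$\Delta(L)=v-\inf_{\lambda>0}\lambda^{-1}\log\big(2E[e^{\lambda\xi};\xi\le L]\big).$$
This is the speed lost, in the absence of selection, when children with displacement greater than $L$ are deleted. Our first result needs no regularity of the tail.

**Theorem 1.1.** *For every $\delta\in(0,1)$ and all large $N$,*
$$(1-\delta)\,\Delta\big((1+\delta)\log N\big)\le v-v_N\le(1+\delta)\,\Delta\big((1-\delta)\log N\big).$$
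*Moreover $\Delta(L)\to0$ and $L\Delta(L)\to\infty$. In particular, $(v-v_N)\log N\to\infty$.*

The standard examples of (1.3) are convolution equivalent laws, and for these much more can be said.

**Theorem 1.2.** *Suppose that $\xi$ has density $\frac12e^{-z}f(z)$ for large $z$.*

(i) *If $f(z)\sim c_0z^{-1-\alpha}$ with $\alpha>1$, then*
$$v-v_N=\frac{a}{\log N}\Big[(\alpha-1)\log\log N+2\log\log\log N+\log\frac{a(\alpha-1)^2}{c_0}+o(1)\Big].$$

(ii) *If $f(z)\sim c_0e^{-\beta z^b}$ with $\beta>0$ and $0<b<1$, then $v-v_N\sim a\beta(\log N)^{b-1}$. When $b<1/2$,*
$$v-v_N=\frac{a}{\log N}\Big[\beta(\log N)^b-2(1-b)\log\log N+\log\frac{a\beta^2(1-b)^2}{c_0}+o(1)\Big].$$

Both parts follow from Theorem 5.1, which gives $v_N$ up to $o(1/\log N)$ for a class of tails that also includes $b\ge1/2$.

The idea of the proof comes from Griffin [10]. He showed that a convolution equivalent Lévy process, conditioned to pass a high level $u$ in finite time, runs as an Esscher transform and then jumps from near $0$ to near $u$. The parts before and after the jump contribute separately to the passage probability. We use this decomposition repeatedly, in a moving strip of width about $\log N$. Roughly speaking, a line of descent that survives selection drifts across the strip under an Esscher transform, jumps from near the bottom to near the top, and starts again. The speed is the one at which this cycle has unit weight. Our test functions are built from this picture.

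The paper is arranged as follows. Section 2 fixes notation. Section 3 compares $v_N$ with the survival probability of a killed branching random walk. Theorem 1.1 is proved in Section 4 and Theorem 1.2 in Section 5. Section 6 applies the estimates to the killed walk and to infinite rays, where we evaluate, for the present model, constants whose existence was shown in [1] and [8]. The Appendix contains the estimates on a single step that are used in Section 5.

## 2. Notation

Positive constants $c,C$ may depend on the law of $\xi$ and on parameters declared fixed, and may change from line to line.

Let $X$ be the Esscher transform of $\xi$, so that $P(X\in dz)=2e^zP(\xi\in dz)$. By (1.4),
$$EX=-a,\qquad Ee^{\kappa X}=\infty\ \ (\kappa>0),\qquad P(X<-y)\le2e^{-y},\qquad 2P(\xi>y)\le e^{-y}.$$
For $\kappa>-1$ write
$$\varphi_L(\kappa)=\log E[e^{\kappa X};X\le L].$$

Let $V(u)$ be the position of the particle $u$ in the binary branching random walk without selection. A *ray* is an infinite line of descent $(u_n)_{n\ge0}$. For $\varepsilon\in(0,1]$ let
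$$\rho(\varepsilon,x)=P\big(\text{some ray satisfies }x+V(u_n)+\varepsilon n\ge0\text{ for all }n\ge0\big),$$
and put $\rho(\varepsilon)=\rho(\varepsilon,0)$. Define
$$T_\varepsilon g(x)=2Eg(x+\xi+\varepsilon),\qquad F_\varepsilon g=1_{[0,\infty)}\big(T_\varepsilon g-\tfrac14(T_\varepsilon g)^2\big).$$
The map $F_\varepsilon$ is monotone on functions with values in $[0,1]$. The function $\rho_n=F_\varepsilon^n1_{[0,\infty)}$ is the probability of surviving for $n$ generations, and it decreases to $\rho(\varepsilon,\cdot)$ by König's lemma. If $g(x)=e^{(1+\kappa)x}w(x)$ with $w\geq 0$, then
$$T_\varepsilon g(x)=e^{(1+\kappa)(x+\varepsilon)}E\big[e^{\kappa X}w(x+X+\varepsilon)\big].\tag{2.1}$$

We realize the $N$-branching random walk inside $N$ independent branching random walks, and call its particles *selected*. Let $Y_n$ and $M_n$ be the smallest and largest selected positions at time $n$. Let $D_n$ be the largest absolute value of the $2N$ displacements used at step $n$. The $D_n$ are i.i.d., and $ED_n^2\le CN$.

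With $\ell=\lceil\log_2N\rceil$ we have
$$Y_{n+\ell}\ge M_n-D_{n+1}-\dots-D_{n+\ell}.\tag{2.2}$$
Indeed, at time $n+j$ at least $\min(2^j,N)$ selected particles lie at or above $M_n-D_{n+1}-\dots-D_{n+j}$.

As in [4], two copies of the system can be coupled by giving particles of equal rank the same displacements. This preserves the coordinatewise order of ranked configurations. Hence $Y_n$ is superadditive and $M_n$ is subadditive. By Kingman's theorem and (2.2), $Y_n/n$ and $M_n/n$ converge a.s. to the same constant, which is $v_N$.

## 3. Preliminary comparison results

The link between $v_N$ and the equation $\rho(\varepsilon)\approx1/N$ is due to Bérard and Gouéré [4], who built on Pemantle [15]. We prove a quantitative version that does not use (1.1).

**Proposition 3.1.** *Let $N\ge2$, $\varepsilon\in(0,1]$ and $\rho=\rho(\varepsilon)$.*

(i) $v_N\le-\varepsilon+N\rho\,\big(2+\log(1/\rho)\big)$.

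(ii) *If $N\rho\ge7\log N$, then $v_N\ge-\varepsilon-C/N$.*

*Proof.* (i) For a particle $u$, let $\Gamma_u$ be the supremum, over rays $(u_j)$ starting at $u$, of $\inf_{j\ge1}(V(u_j)-V(u)+\varepsilon j)$. For $y\ge0$ we have $P(\Gamma_u>y)\le\min(\rho,e^{\varepsilon-y})$. Therefore
$$E\Gamma_u^+\le\rho\big(2+\log(1/\rho)\big).$$

We may assume that $v_N+\varepsilon>0$. By König's lemma there is a ray $(u_n)$ of selected particles. Put $R_n=V(u_n)+\varepsilon n$ and $I_n=\min_{j\ge n}R_j$. Both $R_n/n$ and $I_n/n$ tend to $v_N+\varepsilon$, and
$$I_{n+1}-I_n=(I_{n+1}-R_n)^+\le\Gamma_{u_n}^+\le\sum_{u\text{ selected at time }n}\Gamma_u^+.$$
Selection at time $n$ is independent of the subtrees issuing from generation $n$. The last sum thus has mean at most $N\rho(2+\log(1/\rho))$. Sum over $n$ and apply Fatou's lemma.

(ii) Let $m=N^2$. Let $\tau$ be the first $k\in[1,m]$ with $Y_k\ge-\varepsilon k$, and set $\tau=m+\ell$ if there is none. Let $G$ be the event that one of the $N$ trees has a ray with $V(u_k)\ge-\varepsilon k$ for all $k$. Then $P(G^c)\le e^{-N\rho}\le N^{-7}$.

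On $G\cap\{\tau>m\}$ this ray is selected up to time $m$, since its removal at time $k$ would force $Y_k\ge-\varepsilon k$. So $M_m\ge-\varepsilon m$ on this event. In all cases $M_m\ge-\sum_{j\le m}D_j$. By (2.2),
$$Y_\tau+\varepsilon\tau\ge-1_{\{\tau>m\}}\sum_{j=m+1}^{m+\ell}D_j-1_{G^c}\sum_{j\le m}D_j.$$
Use independence for the first term and the Cauchy–Schwarz inequality for the second. This gives
$$E(Y_\tau+\varepsilon\tau)\ge-C\ell\sqrt N\,\frac{E\tau}{m}-Cm\sqrt N\,N^{-7/2}\ge-\frac CN\,E\tau.$$
At the stopping time $\tau$, move all particles down to $Y_\tau$ and repeat the procedure. The monotone coupling and the strong law of large numbers give $v_N\ge EY_\tau/E\tau$. ∎

We estimate $\rho$ with sub- and supersolutions, as was done under (1.1) in [5].

**Lemma 3.2.** *Let $0<\eta\le1/2$.*

(i) *Suppose that $0\le g\le\eta$, that $g=0$ on $(-\infty,0)$, and that $T_\varepsilon g\ge(1+2\eta)g$. Then $F_\varepsilon g\ge(1+\eta)g$ and $\rho(\varepsilon,\cdot)\ge g$.*

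(ii) *Suppose that $G\ge0$, that $G\ge1$ on $(W,\infty)$, that $\inf_{[0,W]}G>0$, and that $T_\varepsilon G\le(1-\eta)G$ on $[0,W]$. Then $\rho(\varepsilon,\cdot)\le G$.*

*Proof.* (i) The function $t-t^2/4$ increases on $[0,2]$. Hence $F_\varepsilon g\ge(1+2\eta)g-g^2\ge(1+\eta)g$. By induction, $\rho_n\ge g$ for all $n$.

(ii) Let $c_0=1/\inf_{[0,W]}G$. Since $\rho_{n+1}\le T_\varepsilon\rho_n$, induction gives $\rho_n\le G+c_0(1-\eta)^nG1_{[0,W]}$. ∎

## 4. The speed to first order

We begin with the properties of $\Delta(L)=-\inf_{\kappa>-1}\varphi_L(\kappa)/(1+\kappa)$.

**Lemma 4.1.** *For large $L$ the infimum is attained at a point $\kappa_L>0$, and $\varphi_L'(\kappa_L)=-\Delta(L)$. As $L\to\infty$,*
$$\kappa_L\to0,\qquad \Delta(L)\to0,\qquad L\Delta(L)\to\infty.$$
*Also $-o(1)\le\varphi_L\le0$ uniformly on $[0,\kappa_L]$.*

*Proof.* The derivative of $\varphi_L(\kappa)/(1+\kappa)$ has the sign of $(1+\kappa)\varphi_L'(\kappa)-\varphi_L(\kappa)$. This expression is increasing in $\kappa$, and its value at $0$ tends to $-a$. For each fixed $\kappa>0$ we have $\varphi_L(\kappa)\to\infty$. So the minimizer exists, is positive, and tends to $0$. The formula for $\varphi_L'(\kappa_L)$ is the first-order condition.

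On $[0,\kappa_L]$, convexity gives
$$\varphi_L(0)+\kappa\varphi_L'(0)\le\varphi_L(\kappa)\le\max\big(\varphi_L(0),\varphi_L(\kappa_L)\big)\le0.$$
The left side tends to $0$ uniformly. This proves the last assertion and shows that $\Delta(L)\to0$.

Finally, fix $A>0$. By dominated convergence, $E[e^{AX/L};X\le L]\le1-(a+o(1))A/L$. Hence $\liminf L\Delta(L)\ge aA$, and $A$ is arbitrary. ∎

The next lemma shows that confining the truncated walk to a strip slightly wider than its largest jump costs only $O(1/L)$ per step. Fix $\delta\in(0,1)$ and put
$$W=(1+2\delta)L,\qquad K=\frac{1+\delta}{\delta},\qquad w(x)=\big(\min\{x,\,K(W-x)\}\big)^+.$$
Thus $w$ is supported in $[0,W]$ and peaks at $(1+\delta)L$.

**Lemma 4.2.** *Let $\varepsilon=(1+\delta)\Delta(L)$ and $\eta=\delta\Delta(L)/4$. For large $L$ there is $\kappa\in(0,\kappa_L)$ such that*
$$g(x)=e^{(1+\kappa)(x-W)}w(x)/W$$
*satisfies $T_\varepsilon g\ge(1+2\eta)g$.*

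*Proof.* Since $\varphi_L'(0)\to-a$, we can choose $\kappa\in(0,\kappa_L)$ with $\varphi_L'(\kappa)=-\varepsilon$. Let $Z-\varepsilon$ have law $e^{\kappa z-\varphi_L(\kappa)}1_{\{z\le L\}}P(X\in dz)$. Then $EZ=0$ and $Z\le L+1$. By Lemma 4.1,
$$P(Z<-y)\le4e^{-y},\qquad E|Z|\le8,\qquad E(Z-1)^+\ge c.$$
The definition of $\Delta$ gives $\varphi_L(\kappa)+(1+\kappa)\varepsilon\ge\delta\Delta(L)$. By (2.1), and because $L\Delta(L)\to\infty$, it suffices to prove
$$Ew(x+Z)\ge(1-C/L)\,w(x),\qquad 0\le x\le W.\tag{4.1}$$

If $x\le\delta L/2$, then $x+Z\le(1+\delta)L$. So $w(x+Z)\ge x+Z$, and $Ew(x+Z)\ge w(x)$.

If $\delta L/2\le x\le W-\delta L/2$, then $w(x)\ge\delta L/2$. Since $w$ is $K$-Lipschitz, (4.1) follows.

If $x=W-y$ with $0\le y\le\delta L/2$, then $w(x+Z)=K(y-Z)^+$ unless $Z<-\delta L/2$. The exponential bound on the left tail gives, for large $L$,
$$Ew(x+Z)\ge KE(y-Z)^+-1/L=w(x)+KE(Z-y)^+-1/L.$$
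For $y\ge1$ we have $w(x)\ge1$, and for $y<1$ we have $E(Z-y)^+\ge c$. In both cases (4.1) holds. ∎

**Proposition 4.3.** *For every $\delta\in(0,1)$ and all large $L$,*
$$\rho\big((1-\delta)\Delta(L)\big)\le e^{-(1-\delta)L},\qquad \rho\big((1+\delta)\Delta(L)\big)\ge e^{-(1+3\delta)L}.$$

*Proof.* For the second bound, apply Lemma 3.2(i) to the function $\eta g$ of Lemma 4.2. It gives
$$\rho(\varepsilon)\ge P(\xi\ge1)\,\rho(\varepsilon,1)\ge c\,\eta\,W^{-1}e^{-(1+\kappa)W}.$$
Since $\kappa\to0$ and $\eta\ge1/L$, the bound follows.

For the first, let $\varepsilon=(1-\delta)\Delta(L)$, $W'=(1-\delta)L$ and $G(x)=\min\{1,e^{(1+\kappa_L)(x-W')}\}$. Separate the steps that exceed $L$. For $x\in[0,W']$,
$$T_\varepsilon G(x)\le e^{-\delta\Delta(L)}G(x)+e^{-L}\le\big(e^{-\delta\Delta(L)}+e^{-\delta L/2}\big)G(x).$$
The factor in parentheses is less than $1$ for large $L$, so Lemma 3.2(ii) applies. ∎

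*Proof of Theorem 1.1.* Use Proposition 4.3 with $\delta/8$ in place of $\delta$.

For $L=(1+\delta)\log N$ it gives $\rho((1-\delta/8)\Delta(L))\le N^{-1-\delta/2}$. Proposition 3.1(i) then yields $v_N\le-(1-\delta/8)\Delta(L)+N^{-\delta/4}$ for large $N$.

For $L=(1-\delta)\log N$ it gives $\rho((1+\delta/8)\Delta(L))\ge N^{-1+\delta/2}$. Proposition 3.1(ii) then yields $v_N\ge-(1+\delta/8)\Delta(L)-C/N$.

Both error terms are $o(\Delta(L))$ by Lemma 4.1. ∎

## 5. Convolution equivalent displacements

In this section we make the following assumption.

**(H)** For large $z$, $X$ has density $f(z)\sim e^{-h(z)}$. The function $h$ is nondecreasing and $C^2$, it satisfies $h''(z)=O(h(z)/z^2)$, and for some $\omega\in(0,1)$,
$$zh'(z)+2\log z\le\omega h(z)\quad\text{for large }z.$$

Both families in Theorem 1.2 satisfy (H), as do lognormal tails. For large $L$ put
$$B=h(L)-Lh'(L)-2\log L,\qquad \kappa=\frac{h(L)+\log(aB^2/L^2)}{L},\qquad \sigma=\kappa-h'(L),$$
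and define
$$\chi(\kappa')=-\frac{\varphi_{L/2}(\kappa')}{1+\kappa'}.$$

**Theorem 5.1.** *Assume (H), and let $L$ solve $L+h(L)=\log N$. Then*
$$v-v_N=\chi(\kappa)+o(1/\log N).$$

**Remark 5.1.** The definition of $\kappa$ is arranged so that
$$\frac1{a\sigma}\cdot e^{\kappa L}f(L)\cdot\frac1\sigma\to1.$$
The first factor accounts for the time spent near the bottom of the strip before the jump, the second for the jump, and the third for the landing point. This is the unit-weight condition described in the Introduction.

*Proof of Theorem 5.1.* We use Lemmas A.1 and A.2 of the Appendix. In particular $\sigma L\to\infty$, $\sigma\log L\to0$ and $\sigma=O(L^{\omega-1})$. Let $R=K\sigma^{-1}\log(\sigma L)$, where $K\ge6$ is fixed and so large that $cK\ge2$ for the constant $c$ in (A.2). Then
$$\sigma e^{-c\sigma R}=o(1/L),\qquad \sigma e^{-\sigma R/3}=o(1/L).\tag{5.1}$$

Fix $\delta\in(0,1)$. For $s=\pm\delta$ put
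$$\kappa'=\kappa+s/L,\qquad \varepsilon_s=\chi(\kappa')+s/L.$$
By (A.4), $\varepsilon_s=\chi(\kappa)+(a+1+o(1))s/L$, and this lies in $(0,1]$ for large $L$. Let $Z=\tilde X+\varepsilon_s$, where $\tilde X$ is the Esscher transform in Lemma A.2. Then $EZ\to-a$.

For $g(x)=e^{(1+\kappa')x}w(x)$, split (2.1) at $X=L/2$:
$$e^{-(1+\kappa')x}T_{\varepsilon_s}g(x)=e^{(1+\kappa')s/L}\big\{Ew(x+Z)+J(x)\big\}.\tag{5.2}$$
Here
$$J(x)=e^{-\varphi_{L/2}(\kappa')}\int_{L/2}^\infty e^{\kappa'z}f(z)\,w(x+z+\varepsilon_s)\,dz$$
is the contribution of the big jump, and the factor in front of the integral tends to $1$. All error terms below are uniform in $x$.

*Upper bound on $v_N$.* Take $s=-\delta$ and $W=L+5\log L$. Set
$$w(x)=\begin{cases}0,&x<0,\\ 1-e^{-\delta/2}e^{-\sigma x},&0\le x\le W,\\ \frac12e^{-(1+\kappa')(x-W)},&x>W.\end{cases}$$
Then $G(x)=2e^{(1+\kappa')(x-W)}w(x)$ equals $1$ for $x>W$.

Let $x\in[0,W]$. On $[0,\infty)$, $w$ is bounded by the concave function $1-e^{-\delta/2}e^{-\sigma y}$, and hence by the tangent to that function at $x$. The tangent is nonnegative at $x+Z$ unless $Z<-c/\sigma$. Since $Z$ has an exponential left tail,
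$$Ew(x+Z)\le w(x)-(e^{-\delta/2}+o(1))\,a\sigma e^{-\sigma x}+o(1/L).\tag{5.3}$$

Next consider $J(x)$, and write $z=L-u$. Jumps landing at or below $W$ have $u\ge x-5\log L$. Use (A.3) for $u\le R$, and (A.2) and (5.1) for $u>R$. These jumps contribute at most
$$(e^{-\delta}+o(1))\,a\sigma e^{-\sigma x}+o(1/L).$$
Jumps landing above $W$ have $z>z_*:=\max(L/2,\,W-x-\varepsilon_s)$. As $h$ is nondecreasing, they contribute at most
$$Ce^{\kappa'z_*}\int_{z_*}^\infty f(z)e^{-(z-z_*)}dz\le Ce^{\kappa'z_*}f(z_*)\le C\sigma^2\big(e^{-\sigma x}+e^{-c\sigma R}\big).$$
The last step uses (A.3) if $L-z_*\le R$, and (A.2) otherwise.

Since $e^{-\delta}<e^{-\delta/2}$, adding these bounds to (5.3) gives $Ew(x+Z)+J(x)\le w(x)+o(1/L)$. Also $w\ge1-e^{-\delta/2}$ on $[0,W]$. By (5.2), $T_{\varepsilon_s}G\le(1-\delta/(2L))G$ on $[0,W]$ for large $L$. Lemma 3.2(ii) now gives
$$\rho(\varepsilon_{-\delta})\le G(0)\le Ce^{-W-\kappa L}\le C\sigma^{-2}e^{-W-h(L)}\le\frac1{NL^3}.$$
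By Proposition 3.1(i),
$$v_N\le-\varepsilon_{-\delta}+CL^{-2}.\tag{5.4}$$

*Lower bound on $v_N$.* Take $s=\delta$ and $W=L-3\log L$. Let $Q$ be the distribution function of the all-time maximum of the random walk started at $0$ with step $Z$. Then $Q(y)=0$ for $y<0$, and $Q(y)=EQ(y-Z)$ for $y\ge0$. Put
$$w(x)=\big(Q(W-x)-e^{-\sigma x}\big)^+.$$
This function vanishes outside $[0,W]$.

The moment bounds in Lemma A.2 give $Ee^{-\sigma Z}=1+(a+o(1))\sigma$. Hence, wherever $w(x)>0$,
$$Ew(x+Z)\ge Q(W-x)-e^{-\sigma x}Ee^{-\sigma Z}=w(x)-(a+o(1))\sigma e^{-\sigma x}.\tag{5.5}$$

Suppose first that $x\le R/3$. In $J(x)$, keep only the jumps landing at $W-y$ with $\sigma^{-1/2}\le y\le R/3$. By Lemma A.2, $w(W-y)\to1$ uniformly in such $y$. Then (A.3) gives
$$J(x)\ge(e^\delta+o(1))\,a\sigma e^{-\sigma x},$$
which exceeds the loss in (5.5).

Suppose next that $R/3<x\le W$. The loss in (5.5) is then $o(1/L)$ by (5.1), while $w(x)\ge Q(0)-o(1)\ge c$.

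In both cases $Ew(x+Z)+J(x)\ge(1-o(1/L))w(x)$. By (5.2), Lemma 3.2(i) applies with $\eta=\delta/(4L)$ to the function $\eta e^{(1+\kappa')(x-W)}w(x)$. Thus $\rho(\varepsilon_\delta,x)\ge c/L$ on $[W-1,W]$. A single jump from the origin to this interval gives
$$\rho(\varepsilon_\delta)\ge\frac cL\,P(W-1\le\xi+\varepsilon_\delta\le W)\ge\frac cL\,e^{-W-h(L)}=\frac{cL^2}N.$$
Since $L\sim\log N$, Proposition 3.1(ii) yields
$$v_N\ge-\varepsilon_\delta-C/N.\tag{5.6}$$

Combine (5.4) and (5.6), and let $\delta\downarrow0$. ∎

*Proof of Theorem 1.2.* By (A.4), $\chi(\kappa)=a\kappa+O(\kappa^r)$ for some $r>1$, and we may take $r=2$ in case (ii).

In case (i), take $h(z)=(1+\alpha)\log z-\log c_0$. Then $B\sim(\alpha-1)\log L$ and
$$\kappa L=(\alpha-1)\log L+2\log\log L+\log\big(a(\alpha-1)^2/c_0\big)+o(1).$$
Here $\kappa^r=o(1/L)$. Since $\log N-L=O(\log L)$, replacing $L$ by $\log N$ changes the resulting expression for $\kappa$ by $o(1/L)$.

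In case (ii), take $h(z)=\beta z^b-\log c_0$. Then $B\sim\beta(1-b)L^b$ and
$$\kappa L=\beta L^b-2(1-b)\log L+\log\big(a\beta^2(1-b)^2/c_0\big)+o(1).$$
Both $\kappa^2$ and the effect on $\beta L^{b-1}$ of replacing $L$ by $\log N$ are $O(L^{2b-2})$. This is $o(\kappa)$ for all $b<1$, and $o(1/L)$ for $b<1/2$. ∎

## 6. An application to survival above a barrier

Assume now that $\Delta$ is regularly varying with index $-p$, where $0<p\le1$. Comparing Theorems 1.1 and 1.2, and using that $\Delta$ is nonincreasing, we see that this holds in the two cases of Theorem 1.2, with
$$\text{(i) }\ \Delta(L)\sim a(\alpha-1)\frac{\log L}L,\qquad\text{(ii) }\ \Delta(L)\sim a\beta L^{b-1}.\tag{6.1}$$

Under (1.1), Gantert, Hu and Shi [9] showed that $\log(1/\rho(\varepsilon))$ is of order $\varepsilon^{-1/2}$. Proposition 4.3 and the monotonicity of $\rho$ give the counterpart at once.

**Corollary 6.1.** *As $\varepsilon\downarrow0$, $\log(1/\rho(\varepsilon))$ is asymptotic to the inverse of $\Delta$ at $\varepsilon$. In the two cases of Theorem 1.2 it is asymptotic to*
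$$a(\alpha-1)\,\varepsilon^{-1}\log(1/\varepsilon)\qquad\text{and}\qquad(a\beta/\varepsilon)^{1/(1-b)},$$
*respectively.*

We turn to curved barriers. Let $r_n$ be increasing with $r_n\sim n\Delta(r_n)$. This sequence is regularly varying with index $\gamma=1/(1+p)$. Put
$$A_*=\min_{y>0}\big(y+y^{-p}/\gamma\big)=\frac{1+p}p\,\big(p(1+p)\big)^\gamma.$$

**Theorem 6.2.** *Almost surely,*
$$\inf_{\text{rays}}\ \limsup_{n\to\infty}\frac{-V(u_n)}{r_n}=A_*.$$

By (6.1), in case (i) the scale is $\sqrt{n\log n}$, and the constant on that scale is $2\sqrt{a(\alpha-1)}$. In case (ii) the scale is $n^{1/(2-b)}$, and the constant is
$$\frac{2-b}{1-b}\big(a\beta(1-b)(2-b)\big)^{1/(2-b)}.$$
For more general offspring laws, the existence of a positive finite constant was proved in [1] for polynomial tails and in [8] for $b<1/2$. Jaffuel [11] found the corresponding constant under (1.1), and the argument by blocks below is in the spirit of his.

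*Proof.* Fix $q>1$. Let $n_i=\lceil q^i\rceil$, $t_i=n_{i+1}-n_i$ and $s_i=r_{n_i}$. Then $s_{i+1}/s_i\to q^\gamma$, and for $y>0$,
$$t_i\,\Delta(ys_i)\sim(q-1)y^{-p}s_i.\tag{6.2}$$

*Lower bound.* Fix $A\in(0,A_*)$, put $\delta=(q-1)^2$, and let $i_0$ be large. Call a particle *alive* if its ancestors, itself included, satisfy $V(u_k)\ge-Ar_k$ for all $k\ge n_{i_0}$. Let $\Sigma_i$ be the sum of $e^{V(u)}$ over the particles alive at time $n_i$.

Suppose that $\Sigma_i\le e^{(x-A)s_i}$ for some fixed $x\in[0,A+1]$, and put $H=(x-A+\delta)s_i$. The sum of $e^{V}$ over the descendants of these particles is a martingale. So, except with conditional probability $e^{-\delta s_i}$, none of these descendants ever exceeds $H$. In that case every step of an alive line between times $n_i$ and $n_{i+1}$ is at most $L:=H+As_{i+1}$. Note that $L\sim ys_i$, where $y=x+\delta+A(q^\gamma-1)$.

Sum $e^{(1+\kappa_L)(V-H)}$ over the descendants at time $n_{i+1}$ that are reached by steps at most $L$. By the definition of $\kappa_L$, this sum has conditional mean at most $e^{-t_i\Delta(L)}$. An alive particle has $V-H\ge-L$. By Markov's inequality, except with conditional probability $2e^{-\delta s_i}$,
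$$\log\Sigma_{i+1}\le H+\kappa_LL-t_i\Delta(L)+\delta s_i.$$
By (6.2) and $\kappa_L\to0$, it follows for large $i$ that $\Sigma_{i+1}\le e^{(x'-A)s_{i+1}}$, whenever $x'$ is fixed and
$$x'q^\gamma>y+\delta-(q-1)y^{-p}.$$
Now $y^{-p}\ge\gamma(A_*-y)$. The right side is therefore at most
$$xq^\gamma-(q-1)\gamma(A_*-A)+O\big((q-1)^2\big),$$
uniformly in $x\in[0,A+1]$. For $q$ close to $1$ we may thus take $x'=x-(q-1)\gamma(A_*-A)/2$.

Since $E\Sigma_{i_0}\le1$, we can start with $x=A+1$, except with probability $e^{-s_{i_0}}$. After a bounded number of blocks $x<0$, which means that no particle is alive. So the probability that some ray stays alive tends to $0$ as $i_0\to\infty$. These events increase with $i_0$, so each has probability zero.

*Upper bound.* Let $y$ be the minimizer in the definition of $A_*$, and fix $\delta\in(0,1)$. For $i\ge i_0$ apply Lemma 4.2 with $L_i=ys_i$. This gives $\varepsilon_i,\eta_i,W_i$ and functions $g_i\le1$.

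Consider a barrier with slope $-\varepsilon_i$ between times $n_i$ and $n_{i+1}$, which drops by $d_i=W_{i+1}-W_i-1$ at time $n_{i+1}$. For $x\in[0,W_i]$ the point $x+d_i$ lies in $[1,W_{i+1}-1]$, where the function $w$ of Lemma 4.2 is at least $1$. Since $\kappa_L\to0$,
$$\eta_{i+1}g_{i+1}(x+d_i)\ge c_i\eta_ig_i(x)$$
for some $c_i\le1$ with $\log c_i=o(L_i)$. By (6.2), $(1+\eta_i)^{t_i}\ge e^{cL_i}$. Repeated use of Lemma 3.2(i) then gives, for $i_0$ large,
$$F_{\varepsilon_i}^{t_i}(c_i\eta_ig_i)\ge\min\{1,\,c_i(1+\eta_i)^{t_i}\}\,\eta_ig_i=\eta_ig_i.$$

By backward induction, a particle at height $x$ above the barrier at time $n_i$ has a line of descent above the barrier until time $n_j$ with probability at least $\eta_ig_i(x)$, for every $j>i$. So with positive probability there is a ray satisfying
$$-V(u_n)\le C+W_i+\sum_{k=i_0}^i\varepsilon_kt_k\qquad\text{for }n_i\le n\le n_{i+1},\ i\ge i_0,$$
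with $C$ finite. By (6.2), along this ray
$$\limsup_{n\to\infty}\frac{-V(u_n)}{r_n}\le(1+2\delta)y+(1+\delta)y^{-p}\,\frac{(q-1)q^\gamma}{q^\gamma-1}.$$
The right side tends to $A_*$ as $\delta\downarrow0$ and $q\downarrow1$.

Finally, the random variable in the theorem is the minimum of two independent copies of itself. It is therefore a.s. constant, and the proof is complete. ∎

## Appendix

We assume (H) and use the notation of Section 5. Put $k(z)=h(z)-2\log z$. For large $z$, (H) gives
$$k(z)\ge(1-\omega)h(z)\ge2(1-\omega)\log z,\qquad zk'(z)\le\omega k(z).$$
Thus $k(z)z^{-\omega}$ is eventually nonincreasing. We also have
$$(1-\omega)h(L)\le B\le k(L),\qquad \kappa L=k(L)+\log(aB^2),\qquad \sigma L=B+\log(aB^2).$$
It follows that $\kappa$ and $\sigma$ are both of order $h(L)/L=O(L^{\omega-1})$. It also follows that $\sigma L\to\infty$, $\sigma\log L\to0$, and
$$e^{\kappa L-h(L)}=aB^2/L^2\sim a\sigma^2.$$

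**Lemma A.1.** *There are constants $z_0,c,C$ such that, for large $L$ and $0\le\kappa'\le\kappa+1/L$,*
$$e^{\kappa'z}f(z)\le Cz^{-2}e^{-ck(z)},\qquad z_0\le z\le L/2,\tag{A.1}$$
$$e^{\kappa'(L-u)}f(L-u)\le C\sigma^2e^{-c\sigma u},\qquad 0\le u\le L/2.\tag{A.2}$$
*If $\kappa'=\kappa+s/L$, with $s$ and $K$ fixed, then uniformly in $|u|\le K\sigma^{-1}\log(\sigma L)$,*
$$e^{\kappa'(L-u)}f(L-u)=(e^s+o(1))\,a\sigma^2e^{-\sigma u}.\tag{A.3}$$

*Proof.* For $z_0\le z\le L$ we have $k(z)\ge(z/L)^\omega k(L)$. For $z\le L/2$ this gives
$$\kappa'z\le(1+o(1))(z/L)^{1-\omega}k(z)\le(1-c)k(z),$$
which proves (A.1).

For $z=(1-t)L$ with $0\le t\le1/2$ it gives
$$\kappa z-k(z)\le\log(aB^2)-\big[(1-t)^\omega-(1-t)\big]k(L)\le\log(aB^2)-ct\,k(L).$$
Since $k(L)$ and $B$ are both of order $\sigma L$, (A.2) follows.

In the range of (A.3) we have $u=o(L)$. Taylor's formula gives $h(L-u)=h(L)-uh'(L)+O(u^2h(L)/L^2)$. The error is $O((\log B)^2/B)=o(1)$, and (A.3) follows. ∎

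Choose $r\in(1,2]$ such that $\int^\infty z^{r-2}e^{-ck(z)}dz<\infty$, with $c\le1$ as in (A.1). This is possible because $k(z)\ge2(1-\omega)\log z$. For stretched exponential $f$ we may take $r=2$.

**Lemma A.2.** *For $0\le\kappa'\le\kappa+1/L$, let $\tilde X$ have law*
$$e^{\kappa'z-\varphi_{L/2}(\kappa')}1_{\{z\le L/2\}}P(X\in dz).$$
*Uniformly in $\kappa'$, as $L\to\infty$,*
$$\varphi_{L/2}(\kappa')\to0,\qquad E\tilde X\to-a,\qquad E|\tilde X|^r\le C,\qquad P(\tilde X<-y)\le4e^{-y}.$$
*For fixed $|s|\le1$,*
$$\chi(\kappa)=a\kappa+O(\kappa^r),\qquad \chi(\kappa+s/L)=\chi(\kappa)+(a+o(1))s/L.\tag{A.4}$$
*Finally, let $Z=\tilde X+\varepsilon$ with $0\le\varepsilon=o(1)$, and let $Q$ be the distribution function of the maximum of the random walk with step $Z$. Then $Q(0)\ge c$, and $Q(y)\to1$ as $y\to\infty$ uniformly in large $L$.*

*Proof.* The first four assertions follow from (A.1), the bound $P(X<-y)\le2e^{-y}$, and dominated convergence. Since $\varphi_{L/2}'(\kappa')=E\tilde X$, they give $\chi'\to a$ uniformly. This proves the second part of (A.4).

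For the first part, use $|e^y-1-y|\le C|y|^re^{y^+}$ and (A.1) to obtain
$$E[e^{\kappa X};X\le L/2]=1-a\kappa+O(\kappa^r)-E[1+\kappa X;X>L/2].$$
The last term is $O(L^{-r}+\kappa L^{1-r})=O(\kappa^r)$, because $E|X|^r<\infty$ and $\kappa L\ge1$.

Let $S_n$ be the walk with step $Z$, and let $\overline S$ be its maximum. For large $L$ we have $EZ\le-a/2$. Doob's inequality and the von Bahr–Esseen bound $E|S_n-nEZ|^r\le2nE|Z-EZ|^r$ (see [2]) give
$$P(\overline S>y)\le\sum_{j\ge0}P\Big(\max_{n\le2^{j+1}}(S_n-nEZ)>y+a2^{j-1}\Big)\le C\sum_{j\ge0}\frac{2^j}{(y+2^j)^r}.$$
The right side tends to $0$ as $y\to\infty$.

Since $Z$ is bounded above and has negative mean, $E\overline S<\infty$. Also $\overline S$ has the same law as $(Z+\overline S)^+$, with $Z$ and $\overline S$ independent. Hence
$$-EZ=E(Z+\overline S)^-\le E[Z^-;\,Z+\overline S\le0]\le\big(E(Z^-)^2\big)^{1/2}Q(0)^{1/2},$$
and so $Q(0)\ge c$. ∎
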